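\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Superexponentially convergent evaluation of the interstitial KKR-Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrand of the interstitial KKR-Green function is written as a ratio of two periodic functions which have no singularity at any complex ${\bf k}$. Their Fourier coefficients are proven to fall off as $\exp[-(\alpha-o(1))R^{3/2}]$, with a sharp constant $\alpha$ that depends on the cell volume only. Interpolation of both functions from a uniform mesh of $N_k$ real ${\bf k}$ points determines the Green function with an error $\exp(-c\sqrt{N_k})$. So the number of ${\bf k}$ points grows as the square of the number of digits required, while for exponentially convergent methods it grows as the cube. This holds at complex energies and at every real energy at which the Green function is finite, including band crossings and van Hove singularities. The result extends to periodic potentials of arbitrary shape.
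\end{abstract}

\maketitle

\section{Introduction}

In the Korringa-Kohn-Rostoker (KKR) method \cite{kkr} a defect is embedded in a metal by means of the Green function of the host. For an interstitial defect this function is a Brillouin zone integral with two families of poles, those of the host bands and those of free electrons. Dekker, Lodder, Zeller and Tatarchenko \cite{dlzt} made the integral tractable by combining a supermatrix with a subtraction procedure. Their integration rests on linear approximations in tetrahedra, so its error decreases only as a power of the mesh size.

Exponentially convergent methods have become available since \cite{cances,kaye,duchemin,lallinec}. The best error bounds known to us have the form $e^{-cN}$ for a mesh of $N_k=N^3$ points. An accuracy $\epsilon$ then takes of the order of $\ln^3(1/\epsilon)$ points. This looks like a natural limit, because the integrand has poles at a finite distance from the real zone.

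In the present paper we show that the limit can be passed. From the KKR matrices at $N_k$ real points the Green function follows with an error of at most
\begin{equation}
Ce^{-\gamma\sqrt{N_k}}\qquad\mbox{for any }\gamma<\gamma_0=(4\phi/3)^{1/2},
\label{main}
\end{equation}
in which $\phi$ is the packing fraction of the lattice. This holds at complex energies and at real energies with a regular Fermi surface. At every other real energy where the Green function is finite it holds with a smaller positive $\gamma$. In all these cases $O(\ln^2(1/\epsilon))$ points suffice. Throughout, $N_k$ counts the points at which the KKR matrix has to be set up. What remains afterwards is the integration of a ratio of two scalar trigonometric polynomials, for which existing methods are used.

Section \ref{sec:matrices} fixes the notation and discusses earlier work. The numerator and denominator are constructed in section \ref{sec:entire}, and the error bounds are derived in section \ref{sec:interpolation}. Section \ref{sec:sharp} shows that the decay constant cannot be improved. After the conclusions three appendices supply the estimates and the extension to general potentials.

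\section{The matrices involved and earlier approaches}
\label{sec:matrices}

We consider a Bravais lattice with vectors ${\bf R}_j$, reciprocal vectors ${\bf K}$, cell volume $\Omega$ and nearest-neighbour distance $a$, so that $\phi=\pi a^3/6\Omega$. The atoms are real spherical potentials in non-overlapping spheres. They scatter in the $\nu=(l_{\max}+1)^2$ channels $L$ with $l\le l_{\max}$. The energy $z=\kappa^2=E+i\eta$ is taken from a rectangle $Z$ given by $0<E_-\le E\le E_+$ and $0\le\eta\le1$. The diagonal matrix $t$, with elements $-\sin\delta_l\,e^{i\delta_l}$, is analytic near $Z$, because the Jost functions have no zeros there.

Brackets $\langle\ldots\rangle$ denote the average over the real Brillouin zone. The letters $C$ and $c$ denote positive constants. They may depend on the host, the sites, $Z$ and the exponents chosen in a bound, but not on ${\bf k}$ or the mesh. They depend on the energy only where a fixed real energy is considered.

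With the real solid harmonics ${\cal Y}_L({\bf r})=r^lY_L(\hat r)$ and $G_0(r)=e^{i\kappa r}/4\pi r$, the free propagation matrix reads
\begin{align}
B_{LL'}({\bf r})&=4\pi i^{l-l'-1}\sum_{L''}i^{l''}C_{LL'L''}h^+_{l''}(\kappa r)Y_{L''}(\hat r)\nonumber\\
&=-\frac{16\pi^2}{\kappa}\,i^{l-l'}\,{\cal Y}_L(-i\nabla/\kappa)\,{\cal Y}_{L'}(-i\nabla/\kappa)\,G_0(r),
\label{B}
\end{align}
with Gaunt coefficients $C_{LL'L''}$ and the convention $B({\bf 0})=0$. For arbitrary sites $p$ and $p'$ we define the periodic sums
\begin{equation}
\beta^{pp'}({\bf k})=\sum_jB({\bf R}_p-{\bf R}_{p'}-{\bf R}_j)\,e^{i{\bf k}\cdot{\bf R}_j},
\label{beta}
\end{equation}
which converge for $\eta>0$. If the label $0$ stands for the atom at the origin, the matrix of interest is
\begin{equation}
{\cal G}^{pp'}=\left\langle\beta^{p0}\,(1-t\beta^{00})^{-1}t\,\beta^{0p'}\right\rangle .
\label{G}
\end{equation}
This is the interstitial matrix of Ref.~\cite{dlzt}, with the phase factors absorbed in the sums. In particular $(1-t\beta^{00})^{-1}t$ is the inverse of the KKR matrix $M({\bf k})$. At real energies the limit $\eta\to0^+$ is meant.

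The traditional approach to such integrals is the double linear method \cite{coleridge}. It writes the integrand as $n({\bf k})/d({\bf k})$ and interpolates both functions linearly in tetrahedra. The supermatrix \cite{dlzt} improves their smoothness by multiplying $\det M$ by the few factors $({\bf k+K})^2-z$ that vanish in the zone. The product is regular in the zone, but it is not periodic and retains the more distant poles. Screened KKR theory \cite{zeller} avoids the free-electron poles by changing the reference system, which leaves the poles of the host in place.

A second line of work improves the quadrature. A uniform mesh gives an error $e^{-c\eta N}$ at complex energies \cite{cances,lallinec}. Iterated adaptive integration \cite{kaye} needs of the order of $\ln^3(1/\eta)$ points at a fixed accuracy. Deformation of the zone into complex ${\bf k}$ space \cite{duchemin} gives $e^{-cN}$ at $\eta=0$, provided that bands do not cross and velocities do not vanish at the Fermi surface. Lallinec and Levitt \cite{lallinec} have recently compared these methods.

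A third line reduces the number of expensive ${\bf k}$ points by interpolating first. Wannier interpolation \cite{marzari} converges exponentially in $N$ for an isolated group of bands, and for metals decay of the Wannier functions faster than any power has been proven \cite{cornean}. For an optimal reduced basis of $N_b$ functions a bound $\exp(-cN_b^{1/3})$ has been given \cite{srivastava}. Our method belongs to this third line.

Its ingredients have precedents. The product of the free-electron and KKR determinants underlies Lloyd's formula \cite{lloyd}. Regularized determinants of flat tori are well known \cite{ray,kurokawa}. Regularized determinants also show that the complex Fermi surface is the zero set of an entire function of finite order \cite{knorrer,kuchment}, and measured Fermi surfaces have long been fitted by short Fourier series \cite{halse}. What we add is the exact growth constant of a periodic determinant, the same bound for the numerator, and the consequences for the number of ${\bf k}$ points.

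\section{Decomposition of the integrand into entire functions}
\label{sec:entire}

The starting point is the Ewald representation \cite{ham} of the sums (\ref{beta}). We put $D_{\bf K}=({\bf k+K})^2-z$, where squares of complex vectors are taken without conjugation. For any $\tau>0$ the short-range part of $G_0$ is
\begin{equation}
g_\tau(r)=\int_0^\tau ds\,(4\pi s)^{-3/2}e^{zs-r^2/4s}.
\end{equation}
The remainder has the Fourier transform $e^{-\tau(q^2-z)}/(q^2-z)$. Poisson summation and Eq.~(\ref{B}) then give
\begin{equation}
\beta^{pp'}_{LL'}=\tilde\beta^{pp'}_{LL'}+\sum_{\bf K}F^p_{L{\bf K}}\bar F^{p'}_{L'{\bf K}}\,\frac{e^{-\tau D_{\bf K}}}{D_{\bf K}},
\label{ewald}
\end{equation}
in which
\begin{equation}
F^p_{L{\bf K}}=-\frac{16\pi^2i^l}{\kappa\Omega}\,{\cal Y}_L\!\left(\frac{\bf k+K}{\kappa}\right)e^{i({\bf k+K})\cdot{\bf R}_p},\qquad
\bar F^p_{L{\bf K}}=i^{-l}\,{\cal Y}_L\!\left(\frac{\bf k+K}{\kappa}\right)e^{-i({\bf k+K})\cdot{\bf R}_p}.
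\end{equation}
The matrix $\tilde\beta$ is the sum (\ref{beta}) formed with $g_\tau$ instead of $G_0$. A term with vanishing argument, if present, is formed with $g_\tau-G_0$. Equation (\ref{ewald}) continues $\beta$ to all complex ${\bf k}$ and to a neighbourhood of $Z$, and the result does not depend on $\tau$.

Next we need a periodic function that vanishes on all free-electron spheres and nowhere else. In terms of the exponential integral $E_1$ and Euler's constant $\gamma_E$, the function
\begin{equation}
f(x)=e^{-E_1(x)}=x\exp\Big[\gamma_E+\sum_{s\ge1}\frac{(-x)^s}{s\,s!}\Big]
\end{equation}
is entire. Its only zero is a simple one at $x=0$, and $|\ln f(x)|\le e^{-{\rm Re}\,x}$ for ${\rm Re}\,x\ge1$. We define
\begin{equation}
\Theta({\bf k})=e^{-S_\tau}\prod_{\bf K}f(\tau D_{\bf K}),\qquad
S_\tau=\Omega\sum_je^{i{\bf k}\cdot{\bf R}_j}\int_0^\tau\frac{ds}{s}\,(4\pi s)^{-3/2}e^{zs-R_j^2/4s}.
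\label{theta}
\end{equation}
For ${\bf R}_j={\bf 0}$ the finite part of the integral is meant, so that this term of $S_\tau$ equals
\begin{equation}
\frac{\Omega}{(4\pi)^{3/2}}\sum_{s\ge0}\frac{z^s\tau^{s-3/2}}{s!\,(s-3/2)}.
\label{S0}
\end{equation}
The function $\Theta$ is the regularized free-electron determinant. It is periodic and entire. It is also independent of $\tau$, because $\tau\partial_\tau\ln f(\tau D)=e^{-\tau D}$, while $\tau\partial_\tau S_\tau=\sum_{\bf K}e^{-\tau D_{\bf K}}$ by Poisson summation.

For a given element $LL'$ we border the KKR matrix with one row and one column,
\begin{equation}
X=\left[\begin{array}{cc}
1-t\beta^{00}&\ -t\beta^{0p'}_{\cdot L'}\\
\beta^{p0}_{L\cdot}&\ \beta^{pp'}_{LL'}
\end{array}\right],
\label{X}
\end{equation}
and define the denominator and the numerator as
\begin{equation}
d({\bf k})=\Theta\det(1-t\beta^{00}),\qquad n({\bf k})=\Theta\det X .
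\label{nd}
\end{equation}
By the Schur complement formula $n/d$ is the integrand of Eq.~(\ref{G}) plus $\beta^{pp'}_{LL'}$. The added term supplies the pole cancellation found in Ref.~\cite{dlzt}, and its average is $B^{pp'}=B({\bf R}_p-{\bf R}_{p'})$. So we have exactly
\begin{equation}
{\cal G}^{pp'}_{LL'}=\langle n/d\rangle-B^{pp'}_{LL'}.
\label{Gnd}
\end{equation}

According to Eq.~(\ref{ewald}) each reciprocal vector contributes a matrix of rank one to $X$. The determinants therefore contain each factor $1/D_{\bf K}$ at most once, and $\Theta$ cancels all of them. At a point on a free-electron sphere the product can be evaluated as the determinant of a supermatrix, as in Ref.~\cite{dlzt}.

Two properties of $n$ and $d$ carry the method. The first is proven in appendix \ref{appA}. Both functions are periodic and entire in ${\bf k}$ and analytic in $z$ near $Z$, and for every $\theta>0$
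\begin{equation}
|d({\bf k})|+|n({\bf k})|\le C\exp\left[\left(\frac{\Omega}{12\pi}+\theta\right)y^3\right],\qquad y=|{\rm Im}\,{\bf k}|,
\label{growth}
\end{equation}
uniformly in $Z$. The second is proven in appendix \ref{appB}. There is an integer $m$ such that
\begin{equation}
|d({\bf k})|\ge c\,\eta^m\qquad\mbox{for real ${\bf k}$ and $z$ in $Z$}.
\label{lower}
\end{equation}
For $m$ one can take the highest order of a zero of $d$, as a function of $z$, at real ${\bf k}$ and real $z$ in $Z$.

Now write $d=\sum_jd_je^{i{\bf k}\cdot{\bf R}_j}$, and similarly for $n$. In the integral for $d_j$ the zone can be shifted by an imaginary vector of length $y$ antiparallel to ${\bf R}_j$. This gives
$|d_j|\le C\exp[-yR_j+(\Omega/12\pi+\theta)y^3]$. With the choice $y=(4\pi R_j/\Omega)^{1/2}$ we arrive at
\begin{equation}
|d_j|+|n_j|\le Ce^{-\alpha'R_j^{3/2}}\qquad\mbox{for any }\alpha'<\alpha=\frac43\sqrt{\frac{\pi}{\Omega}} .
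\label{decay}
\end{equation}
The constant $\alpha$ does not depend on the potential, the energy or $l_{\max}$. In contrast, the Fourier coefficients of the ratio $n/d$ decay at best exponentially, since this ratio has poles.

\section{The interpolation idea}
\label{sec:interpolation}

The idea is to interpolate $n$ and $d$ separately by Fourier series, and to divide only afterwards. Both functions are evaluated at the $N_k=N^3$ real points $(m_1{\bf K}_1+m_2{\bf K}_2+m_3{\bf K}_3)/N$, with $0\le m_i<N$ and ${\bf K}_i$ a basis of the reciprocal lattice. A discrete Fourier transform yields the sum of the $d_j$ over each class of lattice vectors modulo $N$ times the lattice. We attach this sum to a shortest vector of the class. This defines a trigonometric polynomial $d_N$, and $n_N$ is obtained in the same way.

In going from $d$ to $d_N$ the terms with $R_j<Na/2$ are unchanged. In each other term ${\bf R}_j$ is replaced by a vector that is not longer. In any fixed strip $y\le Y$ we therefore have
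\begin{equation}
|d-d_N|+|n-n_N|\le2\sum_{R_j\ge Na/2}(|d_j|+|n_j|)\,e^{YR_j}\le Ce^{-\gamma\sqrt{N_k}}
\label{interp}
\end{equation}
for any $\gamma$ below $\alpha(a/2)^{3/2}$. The latter number is the constant $\gamma_0$ of Eq.~(\ref{main}). Errors in the sampled values are amplified by at most $\sqrt{N_k}\,e^{CYN}$, which is of lower order than $e^{\gamma\sqrt{N_k}}$. It remains to carry Eq.~(\ref{interp}) over to the Green function, for which three cases are distinguished.

First let $\eta>0$, and define ${\cal G}_N$ by Eq.~(\ref{Gnd}) with $n_N/d_N$ in place of $n/d$. As soon as the right-hand side of Eq.~(\ref{interp}) is below half that of Eq.~(\ref{lower}), we have $|d_N|\ge|d|/2$ for real ${\bf k}$. The identity
\begin{equation}
\frac nd-\frac{n_N}{d_N}=\frac{n(d_N-d)+d(n-n_N)}{d\,d_N}
\label{ratio}
\end{equation}
then gives
\begin{equation}
|{\cal G}-{\cal G}_N|\le C\eta^{-2m}e^{-\gamma\sqrt{N_k}}.
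\label{complex}
\end{equation}
So an accuracy $\epsilon<1$ is reached as soon as
\begin{equation}
N_k\ge\gamma^{-2}\left[\ln(1/\epsilon)+2m\ln(1/\eta)+C\right]^2 .
\label{count}
\end{equation}
This holds uniformly in $E$ and needs no assumption on the band structure. A translation of the site $p$ by ${\bf R}_j$ merely multiplies $n$ by $e^{i{\bf k}\cdot{\bf R}_j}$. The same samples thus give all translated matrix elements with the same bound.

Secondly let $E$ be a fixed real energy with a regular Fermi surface. By this we mean that $\partial_zd\ne0$ and ${\bf v}=-\nabla_{\bf k}d/\partial_zd\ne0$ at all real zeros of $d$. Near such a zero $d$ is a non-vanishing multiple of $z-\varepsilon({\bf k})$, with $\varepsilon$ analytic. Equation (\ref{lower}) and its derivation imply ${\rm Im}\,\varepsilon\le0$ for real ${\bf k}$. So ${\rm Im}\,\varepsilon$ is maximal on the Fermi surface, and ${\bf v}=\nabla\varepsilon$ is real there.

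We now use the deformation of Duchemin et al.\ \cite{duchemin}. Let ${\bf w}({\bf k})$ be a real periodic vector field with ${\bf w}\cdot{\bf v}>0$ on the Fermi surface. A trigonometric polynomial close to a continuous extension of ${\bf v}$ will do. Near the Fermi surface
${\rm Im}\,\varepsilon({\bf k}-i\sigma{\bf w})\le-c\sigma+C\sigma^2$, and away from it $d$ is non-zero by continuity. Hence $d({\bf k}-i\sigma{\bf w})\ne0$ for all real ${\bf k}$ and all small $\sigma,\eta\ge0$, unless $\sigma=\eta=0$. We deform the zone at $\eta>0$ by Cauchy's theorem and then let $\eta\to0$ at a fixed small $\sigma>0$. This gives
\begin{equation}
{\cal G}^{pp'}_{LL'}(E+i0)=\left\langle\frac{n({\bf k}-i\sigma{\bf w})}{d({\bf k}-i\sigma{\bf w})}\det(1-i\sigma\nabla{\bf w})\right\rangle-B^{pp'}_{LL'}.
\label{deformed}
\end{equation}
On this contour $|d|\ge c$. By Eqs.~(\ref{interp}) and (\ref{ratio}), insertion of $n_N$ and $d_N$ causes an error of at most $Ce^{-\gamma\sqrt{N_k}}$, which is Eq.~(\ref{main}). The KKR matrix is needed at real ${\bf k}$ and at the real energy $E$ only.

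Finally let $E$ be any fixed real energy at which the matrix element has a finite limit. Here we use two results of Cluckers and Miller \cite{cluckers}. They call a function constructible if it is a finite sum of products of globally subanalytic functions and logarithms of such functions. Their Theorem 1.3 states that integration over some of the variables preserves this class, if the integral exists for all values of the others. Their Proposition 1.5 implies that a constructible function of one variable which tends to zero at infinity is bounded there by a negative power.

The functions $n$ and $d$ are analytic near the closed set of real $({\bf k},\eta)$ with ${\bf k}$ in a reciprocal cell and $0\le\eta\le1$. So the real and imaginary parts of $n/d$ are globally subanalytic for $0<\eta\le1$, and they are integrable by Eq.~(\ref{lower}). The two results, applied in the variable $1/\eta$, yield an exponent $0<r\le1$ such that
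\begin{equation}
|{\cal G}(E+i\eta)-{\cal G}(E+i0)|\le C\eta^r .
\end{equation}
We evaluate ${\cal G}_N$ at $\eta_N=\exp[-\gamma\sqrt{N_k}/(2m+1)]$. Together with Eq.~(\ref{complex}) this gives, for large $N$,
\begin{equation}
|{\cal G}(E+i0)-{\cal G}_N(E+i\eta_N)|\le C\exp\left[-\frac{r\gamma}{2m+1}\sqrt{N_k}\right].
\label{every}
\end{equation}
The value of $r$ need not be known, and any upper bound can be used for $m$. So $O(\ln^2(1/\epsilon))$ points suffice at band crossings and van Hove singularities as well.

The remaining integral of $n_N/d_N$ involves no structure constants and no matrices. For Eq.~(\ref{deformed}) the trapezoidal rule converges exponentially, with constants independent of $N$ for large $N$. It takes $O(\ln^3(1/\epsilon))$ evaluations of the two polynomials. For small positive $\eta$ the adaptive method of Ref.~\cite{kaye} can be applied. The work is thus divided as in Wannier-based schemes, and it is the first stage that has been improved.

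The muffin-tin form and the cut-off $l_{\max}$ are not essential. In appendix \ref{appC} functions $n$ and $d$ satisfying Eqs.~(\ref{growth}) and (\ref{lower}) are constructed for any real, locally square-integrable periodic potential. The bounds of this section apply to them with the same $\gamma_0$.

\section{Sharpness of the rate}
\label{sec:sharp}

Table \ref{table} lists the constants for the cubic lattices, as they follow from Eq.~(\ref{main}). For an fcc host the number of points in the full zone is asymptotically about $1.013\ln^2(1/\epsilon)$, before any use of symmetry.

\begin{table}[h]
\caption{The rate $\gamma_0$ and the coefficient $\gamma_0^{-2}$ of $\ln^2(1/\epsilon)$ in the number of ${\bf k}$ points.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccc}
lattice&$\phi$&$\gamma_0$&$\gamma_0^{-2}$\\
\hline
sc&$\pi/6$&0.836&1.432\\
bcc&$\pi\sqrt3/8$&0.952&1.103\\
fcc&$\pi\sqrt2/6$&0.994&1.013
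\end{tabular}
\end{ruledtabular}
\end{table}

One may ask whether another regularization of the KKR determinant has faster decaying coefficients. Any periodic entire function that vanishes on the complex Fermi surface, with at least the multiplicities of $d$, has the form $\tilde d=ud$ with $u$ periodic and entire. We fix a real energy and regard the phase shifts as free real parameters. We will show that, for almost all phase shifts, no such $\tilde d\not\equiv0$ obeys Eq.~(\ref{decay}) with $\alpha'>\alpha$.

The argument starts from the mean value derived in appendix \ref{appA},
\begin{equation}
\langle\ln|\Theta({\bf k}+i{\bf y})|\rangle=\frac{\Omega}{12\pi}\,y^3+O(y^2).
\label{mean}
\end{equation}
With $\xi_l=e^{2i\delta_l}$ one has $t_l=(1-\xi_l)/2i$. So $P=\det(1-t\beta^{00})$ is a polynomial of degree at most $2l+1$ in each $\xi_l$, and it equals unity if all $\xi_l=1$. By Mahler's inequality \cite{mahler} the sum of the moduli of its coefficients is at most $2^\nu$ times the geometric mean of $|P|$ over the unit circles. The average of $\ln|P|$ over the phase shifts is therefore at least $-\nu\ln2$.

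Now consider, along a fixed direction of ${\bf y}$, the quantity
\begin{equation}
\Lambda_y=\frac{\Omega}{12\pi}-y^{-3}\langle\ln|d({\bf k}+i{\bf y})|\rangle .
\end{equation}
By the preceding remarks its average over the phase shifts is at most $O(1/y)$. On the other hand $\Lambda_y\ge-o(1)$ by Eq.~(\ref{growth}), whose proof is uniform in the phase shifts because $|t_l|\le1$. So $\Lambda_y$ tends to zero in the mean. Along a suitable sequence $y\to\infty$ it then tends to zero for almost all phase shifts.

The function $\langle\ln|u({\bf k}+i{\bf y})|\rangle$ is finite and convex in ${\bf y}$, being the average of a plurisubharmonic function over the real directions. It is thus bounded below by $-C(1+y)$. Along the sequence we find
\begin{equation}
\langle\ln|\tilde d({\bf k}+i{\bf y})|\rangle\ge\left(\frac{\Omega}{12\pi}-o(1)\right)y^3 .
\end{equation}
If the coefficients of $\tilde d$ obeyed Eq.~(\ref{decay}), summation of its Fourier series would give $\ln|\tilde d|\le[4/(27\alpha'^2)+o(1)]y^3$. Since $4/(27\alpha^2)=\Omega/12\pi$, this excludes $\alpha'>\alpha$. Both the power $3/2$ and the constant $\alpha$ are therefore optimal for this type of representation. We do not claim a lower bound for all conceivable algorithms.

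\section{Conclusions and prospects}

The interstitial KKR-Green function has been expressed through two periodic entire functions with superexponentially decaying Fourier coefficients. Their values at $O(\ln^2(1/\epsilon))$ real ${\bf k}$ points determine it with an accuracy $\epsilon$ at any energy considered where it is finite. At complex energies and for regular Fermi surfaces the leading constant is fixed by the packing fraction alone.

The results are asymptotic and have not been tested numerically. The prefactors $C$ have not been estimated and may grow considerably with $l_{\max}$, so the mesh size at which the asymptotic rate sets in is still to be determined. The gain concerns the number of matrix problems, and it should matter most where these are large. A natural first application would be the Green function at the saddle point of an electromigrating atom.

\appendix
\section{}
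\label{appA}

Here we prove Eqs.~(\ref{growth}) and (\ref{mean}). The essential step is to let the Ewald parameter depend on $y$.

Put $x_{\bf K}=\tau D_{\bf K}$. By Eq.~(\ref{ewald}) the matrix (\ref{X}) has the form
\begin{equation}
X=\tilde X+\sum_{\bf K}U_{\bf K}W_{\bf K}^T\,\frac{e^{-x_{\bf K}}}{x_{\bf K}},\qquad
U_{\bf K}=\tau\left[\begin{array}{c}-tF^0_{\cdot{\bf K}}\\F^p_{L{\bf K}}\end{array}\right],\qquad
W_{\bf K}=\left[\begin{array}{c}\bar F^0_{\cdot{\bf K}}\\\bar F^{p'}_{L'{\bf K}}\end{array}\right],
\end{equation}
in which $\tilde X$ is formed with $\tilde\beta$. We expand $\det X$ by linearity in each of its $\nu+1$ columns. A term in which two columns carry the same ${\bf K}$ vanishes, because these columns are parallel. In every other term each $1/x_{\bf K}$ combines with its own factor of $\Theta$ into the entire function $f(x_{\bf K})/x_{\bf K}$.

For $0<\mu<1/2$ we define
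\begin{equation}
f_\mu=\max(|f|,\mu),\qquad\Theta_\mu=|e^{-S_\tau}|\prod_{\bf K}f_\mu(x_{\bf K}).
\end{equation}
Then $|f(x)/x|\le C_\mu f_\mu(x)$ for all $x$. By Hadamard's inequality each term of the expansion is bounded by the product of its column norms, so
\begin{equation}
|n|\le\Theta_\mu\Big(\|\tilde X\|+C_\mu\sum_{\bf K}|U_{\bf K}|\,|W_{\bf K}|\,|e^{-x_{\bf K}}|\Big)^{\nu+1}.
\label{hadamard}
\end{equation}
For $\tau=1$ the expansion converges uniformly for bounded ${\bf k}$ and $z$ near $Z$. So $n$ is analytic, and by periodicity it is bounded for $y\le1$. The same reasoning, here and below, applies to $d$.

For $y\ge1$ we choose $\tau=y^{-2}$ and take ${\rm Re}\,{\bf k}$ in the zone. With the unit vector ${\bf e}={\rm Im}\,{\bf k}/y$ we have
\begin{equation}
x_{\bf K}=({\bf q}_{\bf K}+i{\bf e})^2-\tau z,\qquad{\bf q}_{\bf K}=({\rm Re}\,{\bf k}+{\bf K})/y .
\label{scaled}
\end{equation}
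Hence $|e^{-x_{\bf K}}|\le Ce^{-q_{\bf K}^2}$. The vectors $U_{\bf K}$ and $W_{\bf K}$ are bounded by $e^{Cy}$ times a fixed power of $1+q_{\bf K}$. So the sum in Eq.~(\ref{hadamard}) is at most $e^{Cy}$.

The non-zero distances $r$ occurring in $\tilde\beta$ are bounded away from zero. At these distances the required derivatives of $g_\tau$ are at most $Ce^{-r^2/8\tau}$, and the phase factor is at most $e^{Cy+yr}$. Since
\begin{equation}
yr-y^2r^2/8\le4-y^2r^2/16,
\label{gauss}
\end{equation}
these terms add up to at most $e^{Cy}$. A term with $r=0$ involves
\begin{equation}
G_0-g_\tau=\frac{1}{8\pi r}\left[e^{i\kappa r}\,{\rm erfc}\Big(-\frac{r}{2\sqrt\tau}-i\kappa\sqrt\tau\Big)-e^{-i\kappa r}\,{\rm erfc}\Big(\frac{r}{2\sqrt\tau}-i\kappa\sqrt\tau\Big)\right].
\end{equation}
This is $\tau^{-1/2}$ times an entire function of $r^2/\tau$ and $\kappa\sqrt\tau$, so its derivatives at $r=0$ grow only as powers of $y$. Altogether
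\begin{equation}
|d|+|n|\le e^{Cy}\,\Theta_\mu ,
\label{reduced}
\end{equation}
with $C$ depending on $\mu$.

It remains to estimate $\Theta_\mu$. By Eq.~(\ref{gauss}) the terms of $S_\tau$ with ${\bf R}_j\ne{\bf 0}$ have a bounded sum. Equation (\ref{S0}) then gives $-S_\tau=\frac23\Omega(4\pi)^{-3/2}y^3+O(y)$. The points ${\bf q}_{\bf K}$ form a lattice with cell volume $(2\pi)^3/\Omega y^3$. The function $\ln f_\mu(({\bf q}+i{\bf e})^2-\tau z)$ is jointly continuous in ${\bf q}$, ${\bf e}$ and $\tau z$, and its modulus is at most $C_\mu e^{-q^2}$. Its Riemann sums therefore converge uniformly in ${\rm Re}\,{\bf k}$, ${\bf e}$ and $z$, and
\begin{equation}
\ln\Theta_\mu=\Omega y^3\left[\frac23(4\pi)^{-3/2}+\int\frac{d^3q}{(2\pi)^3}\ln f_\mu\big(({\bf q}+i{\bf e})^2\big)\right]+o(y^3).
\label{riemann}
\end{equation}
For $\mu\to0$ the integral decreases to the same integral with $|f|$.

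To evaluate it we consider more generally
\begin{equation}
I(y,\zeta)=\int\frac{d^3q}{(2\pi)^3}\ln\left|f\big(({\bf q}+iy{\bf e})^2-\zeta\big)\right| .
\end{equation}
Let $s$ be the component of ${\bf q}$ along ${\bf e}$, and $\rho$ the length of the transverse part. The function $f(s^2+\rho^2-\zeta)$ is even and entire in $s$. It tends rapidly to unity in every horizontal strip, and its two zeros are $s=\pm i\sqrt{\rho^2-\zeta}$. By Jensen's formula the integral of $\ln|f|$ along the line ${\rm Im}\,s=y$ is piecewise linear in $y$, and its slope increases by $2\pi$ at each zero. Being even in $y$, it exceeds its value at $y=0$ by $2\pi(y-{\rm Re}\sqrt{\rho^2-\zeta})_+$. Here the principal root is taken, and the subscript denotes the positive part. Consequently
\begin{equation}
I(y,\zeta)-I(0,\zeta)=\frac1{2\pi}\int_0^\infty\rho\,d\rho\,\Big(y-{\rm Re}\sqrt{\rho^2-\zeta}\Big)_+ .
\label{jensen}
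\end{equation}
For $\zeta=0$ the right-hand side is $y^3/12\pi$. Further, from $E_1(q^2)=\int_1^\infty e^{-sq^2}ds/s$ one finds $I(0,0)=-\frac23(4\pi)^{-3/2}$. So the bracket in Eq.~(\ref{riemann}) tends to $1/12\pi$ for $\mu\to0$. Choosing first $\mu$ small and then $y$ large in Eq.~(\ref{reduced}) proves Eq.~(\ref{growth}).

Finally, take $\tau=1$ in Eq.~(\ref{theta}). The zone average of $S_1$ does not depend on ${\bf y}$, so $\langle\ln|\Theta({\bf k}+i{\bf y})|\rangle$ equals $\Omega I(y,z)$ plus a constant. Since $|\sqrt{\rho^2-z}-\rho|\le|z|^{1/2}$, Eq.~(\ref{jensen}) gives Eq.~(\ref{mean}).

\section{}
\label{appB}

Here we prove Eq.~(\ref{lower}). First we show that $d\ne0$ for real ${\bf k}$ and for $z$ near $Z$ with $\eta>0$. In that case $\Theta\ne0$, so a zero of $d$ would give a non-zero vector $A$ with $A=t\beta^{00}A$. Outside the atomic spheres we form the Bloch wave
\begin{equation}
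\psi({\bf r})=-i\sum_je^{i{\bf k}\cdot{\bf R}_j}\sum_LA_L\,h_l^+(\kappa|{\bf r-R}_j|)\,Y_L(\widehat{{\bf r-R}_j}),
\end{equation}
which converges because ${\rm Im}\,\kappa>0$. By the addition theorem its partial waves about the origin with $l\le l_{\max}$ are $(\beta^{00}A)_L(j_l-it_lh_l^+)Y_L$. These do not all vanish, and by the definition of $t$ they join smoothly onto regular solutions inside the sphere. The partial waves with $l>l_{\max}$ are regular free waves.

So $\psi$ extends to a non-zero Bloch eigenfunction, with eigenvalue $z$, of the Hamiltonian in which each atomic potential acts on $l\le l_{\max}$ only. At real ${\bf k}$ this Hamiltonian is self-adjoint, which contradicts $\eta>0$.

Now let $d$ vanish at a real point $({\bf k}_0,E_0)$. By the above it does not vanish identically in $z$, so the zero has a finite order $m_0$. By the Weierstrass preparation theorem $d$ is locally a non-vanishing analytic function times $\prod_{i=1}^{m_0}[z-z_i({\bf k})]$, with roots $z_i$ close to $E_0$. For real ${\bf k}$ all roots have ${\rm Im}\,z_i\le0$. Hence $|d|\ge c\eta^{m_0}$ near this point. Near all other points of the zone and of $Z$, $|d|$ is bounded below. Finitely many such neighbourhoods cover this compact set, which proves Eq.~(\ref{lower}).

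\section{}
\label{appC}

Here we construct $n$ and $d$ for $H=-\nabla^2+V$, with $V$ real, periodic and locally square-integrable. By a shift of the energy the mean of $V$ can be taken as zero, and $E_-$ may now have either sign. Let $\chi$ and $\chi'$ be square-integrable functions of bounded support, for instance orbitals at interstitial sites. We define
\begin{equation}
u_{\bf K}=\int d^3r\,\chi^*e^{i({\bf k+K})\cdot{\bf r}},\qquad u'_{\bf K}=\int d^3r\,\chi'e^{-i({\bf k+K})\cdot{\bf r}} .
\end{equation}
By Parseval's identity both vectors have norms of at most $Ce^{Cy}$. In the plane wave basis the matrix element of $(z-H)^{-1}$ between $\chi$ and $\chi'$ is $\langle g\rangle$, with $g=-\Omega^{-1}u^T(D+V)^{-1}u'$.

Restricting all matrices to a finite set ${\cal K}$ of reciprocal vectors, we put
\begin{equation}
d_{\cal K}=\frac{\Theta\det(D+V)}{\prod_{\cal K}D_{\bf K}},\qquad
n_{\cal K}=\frac{\Theta}{\Omega\prod_{\cal K}D_{\bf K}}\det\left[\begin{array}{cc}D+V&\ u'\\u^T&\ 0\end{array}\right].
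\end{equation}
These functions are entire in ${\bf k}$ and $z$. We normalize the last row and column and put $v^2=1+\sum_{\bf K}|V_{\bf K}|^2$. Since $V$ has no diagonal elements, Hadamard's inequality gives
\begin{equation}
|d_{\cal K}|+|n_{\cal K}|\le Ce^{Cy}|e^{-S_\tau}|\prod_{\bf K}\left|\frac{f(x_{\bf K})}{x_{\bf K}}\right|\left(|x_{\bf K}|^2+\tau^2v^2\right)^{1/2}
\label{hill}
\end{equation}
for every $\tau$ and independently of ${\cal K}$. For $\tau=1$ the right-hand side is locally bounded.

For real ${\bf k}$ and $\eta>0$ the matrix $VD^{-1}$ is of Hilbert-Schmidt type, and its finite sections have zero trace. Their determinants thus coincide with the regularized ones, and $d_{\cal K}$ tends to $d=\Theta\det_2(1+VD^{-1})$ when ${\cal K}$ exhausts the reciprocal lattice \cite{simon}. This limit is non-zero, because $1+VD^{-1}$ is invertible by self-adjointness. The inverses of the sections converge as well, so $n_{\cal K}$ tends to $n=gd$. By Vitali's theorem the convergence extends to all complex ${\bf k}$ and $z$, and the limits are entire and obey Eq.~(\ref{hill}). They are periodic, since a reciprocal translation of ${\bf k}$ only relabels the plane waves. Equation (\ref{lower}) follows as in the last paragraph of appendix \ref{appB}.

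To obtain Eq.~(\ref{growth}) we take $\tau=y^{-2}$ and fix $\mu$. If $\lambda>0$ is small and $y$ is large, each factor in Eq.~(\ref{hill}) with $|x_{\bf K}|<\lambda$ is at most $\mu$. Each other factor is at most $f_\mu(x_{\bf K})\exp(\tau^2v^2/2|x_{\bf K}|^2)$. For these Eq.~(\ref{scaled}) gives $|x_{\bf K}|^{-2}\le C_\lambda(1+q_{\bf K}^2)^{-2}$, so the exponents add up to $O(\tau^2y^3)=O(1/y)$. This yields Eq.~(\ref{reduced}), and the rest of appendix \ref{appA} applies without change.

\begin{thebibliography}{99}
\bibitem{kkr} J. Korringa, Physica {\bf 13}, 392 (1947); W. Kohn and N. Rostoker, Phys. Rev. {\bf 94}, 1111 (1954).
\bibitem{dlzt} J. P. Dekker, A. Lodder, R. Zeller and A. F. Tatarchenko, {\it Accurate evaluation of the interstitial KKR-Green function}, Phys. Rev. B {\bf 54}, 4531 (1996).
\bibitem{cances} E. Canc\`es, V. Ehrlacher, D. Gontier, A. Levitt and D. Lombardi, Numer. Math. {\bf 144}, 479 (2020); arXiv:1805.07144.
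\bibitem{kaye} J. Kaye, S. Beck, A. Barnett, L. Van Mu\~noz and O. Parcollet, SciPost Phys. {\bf 15}, 062 (2023).
\bibitem{duchemin} I. Duchemin, L. Genovese, E. Letournel, A. Levitt and S. Ruget, J. Comput. Phys. {\bf 477}, 111928 (2023); arXiv:2204.07063.
\bibitem{lallinec} E. Lallinec and A. Levitt, arXiv:2603.29457.
\bibitem{coleridge} P. T. Coleridge, J. Molenaar and A. Lodder, J. Phys. C {\bf 15}, 6943 (1982).
\bibitem{zeller} R. Zeller, P. H. Dederichs, B. \'Ujfalussy, L. Szunyogh and P. Weinberger, Phys. Rev. B {\bf 52}, 8807 (1995).
\bibitem{marzari} N. Marzari, A. A. Mostofi, J. R. Yates, I. Souza and D. Vanderbilt, Rev. Mod. Phys. {\bf 84}, 1419 (2012).
\bibitem{cornean} H. D. Cornean, D. Gontier, A. Levitt and D. Monaco, Ann. Henri Poincar\'e {\bf 20}, 1367 (2019).
\bibitem{srivastava} A. Srivastava, arXiv:2604.04338.
\bibitem{lloyd} P. Lloyd, Proc. Phys. Soc. {\bf 90}, 207 (1967).
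\bibitem{ray} D. B. Ray and I. M. Singer, Ann. Math. {\bf 98}, 154 (1973).
\bibitem{kurokawa} N. Kurokawa, M. Wakayama and Y. Yamasaki, arXiv:math/0702209.
\bibitem{knorrer} H. Kn\"orrer and E. Trubowitz, Comment. Math. Helv. {\bf 65}, 114 (1990).
\bibitem{kuchment} P. Kuchment, Bull. Amer. Math. Soc. {\bf 53}, 343 (2016); arXiv:2304.01478.
\bibitem{halse} M. R. Halse, Phil. Trans. R. Soc. London A {\bf 265}, 507 (1969).
\bibitem{ham} F. S. Ham and B. Segall, Phys. Rev. {\bf 124}, 1786 (1961).
\bibitem{cluckers} R. Cluckers and D. J. Miller, Duke Math. J. {\bf 156}, 311 (2011); arXiv:0911.4373.
\bibitem{mahler} K. Mahler, J. London Math. Soc. {\bf 37}, 341 (1962).
\bibitem{simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005), Chap. 9. We use that $\det_2(1+A)$ is continuous in the Hilbert-Schmidt norm and vanishes precisely when $1+A$ is not invertible.
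\end{thebibliography}

\end{document}
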